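\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tU}{\tilde U}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
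\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}

\begin{document}

\title[Extremal weight modules for Kac--Moody algebras]
{Crystal structure of extremal weight modules\\ for Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\la)$ be an extremal weight module for an arbitrary symmetrizable
Kac--Moody algebra. We show that the radical of its contravariant form is
spanned by global basis elements, and that the weights of the quotient have
norm at most that of $\la$. The basis elements $\si$ of maximal norm define
homomorphisms $\Phi_\si$ with integer matrices, which replace the Schur
functions of the affine theory: on the connected component of $\si$ the
global basis consists of the elements $\Phi_\si(G(b))$, $b\in B_0(\wt\si)$.
We also show that the affine statements in their literal form, including the
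Peter--Weyl decomposition, fail in indefinite type.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\tU=\oplus_{\la\in P}Ua_\la$ be the modified quantum algebra of a
symmetrizable Kac--Moody algebra $\g$. Kashiwara \cite{K1} showed that every
connected component of its crystal $B(\tU)$ occurs in the crystal $B(\la)$ of
an extremal weight module $V(\la)$. If $\la$ or $-\la$ is conjugate to a
dominant weight, then $V(\la)$ is a highest or lowest weight module and
$B(\la)$ is connected. For the remaining weights $B(\la)$ can be much larger
than the component $B_0(\la)$ of the generator $u_\la$. The problem is to
account for the other components and for the global basis on them.

In affine type the remaining weights have level zero, and the answer was
conjectured in \cite[\S 13]{K2}. It was proved by Beck \cite{B} and Nakajima
\cite{N} in the symmetric case, and by Beck and Nakajima \cite{BN} for all
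affine algebras. The module $V(\la)$ embeds, compatibly with crystal lattices,
in a tensor product of fundamental modules. By \cite[Theorem 1]{B} and its
extension in \cite{BN}, the global basis then consists of the elements
\begin{equation}\label{affine}
s_{\mathbf c_0}(z^{-1})\,G(b),\qquad b\in B_0(\la),
\end{equation}
where $s_{\mathbf c_0}$ is a product of Schur functions. A Peter--Weyl
decomposition of $B(\tU)$ follows \cite[Theorem 4.18]{BN}.

Much less is known in indefinite type. For hyperbolic algebras of rank two
there are path and polyhedral models, due to Sagaki and Yu \cite{SY} and to
Hiasa \cite{H1,H2}. For general $\g$, Lee \cite{Le} has recently categorified
$B(\tU)$ and $V(\la)$, and has obtained a symmetric bilinear form on $V(\la)$
in this way. For symmetric $\g$, Fang and He \cite{FH1,FH2} have proved that
the structure constants of the global basis of $\tU$ are positive.

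In this paper we extend the factorization \eqref{affine} to every
symmetrizable $\g$ and every weight $\la$. We show that the radical $R(\la)$
of the contravariant form on $V(\la)$ is spanned by global basis elements, and
that the weights $\nu$ of $V^\circ(\la)=V(\la)/R(\la)$ satisfy
$(\nu,\nu)\le(\la,\la)$. Each basis element $\si$ for which equality holds
defines a homomorphism $\Phi_\si\colon V^\circ(\wt\si)\to V^\circ(\la)$. Its
matrix does not depend on $q$, and it carries the global basis on
$B_0(\wt\si)$ onto the global basis on the component of $\si$
(Theorem~\ref{main}). In affine type $R(\la)=0$, every component contains such
a $\si$, and this statement is \eqref{affine}.

The affine statements do not extend without these changes. Let $\g$ be
indecomposable of indefinite type, and suppose that neither $\la$ nor $-\la$
is conjugate to a dominant weight. Then for every $m\ge2$ we have
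$R(m\la)\ne0$, and the map $V(m\la)\to V(\la)^{\otimes m}$ does not preserve
crystal lattices (Theorem~\ref{lattice}). In rank three we find an extremal
vector $b$ whose component is not an image of $B_0(\wt b)$
(Theorem~\ref{three}). Thus the Peter--Weyl decomposition of \cite{K2,BN} is
false for general $\g$.

The proof of Theorem~\ref{main} takes place in the Kac--Moody $2$-category. We
divide the category of $1$-morphisms with source $\la$ by its maximal ideal,
as Mazorchuk and Miemietz \cite{MM} do for finitary $2$-categories. This
quotient categorifies $V^\circ(\la)$, whereas \cite{Le} categorifies all of
$V(\la)$. Like \cite{FH1}, we use Demazure submodules to reduce questions to
$U^-$. The independence of $q$ comes from the relative hard Lefschetz theorem,
which plays a related role for cells of Hecke algebras in \cite{EW}. The
non-symmetric case is obtained by folding. The results of \cite{Le,FH1,FH2}
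are not needed.

\section{The algebra $U_q(\g)$ and its categorification.}

Let $\g$ have Cartan datum $(I,\cdot)$, with $I$ finite. We call $\g$
symmetric if $i\cdot i=2$ for all $i$. Fix a weight lattice $P$ containing
linearly independent simple roots $\al_i$ and fundamental weights $\Lambda_i$.
Let $Q=\oplus\Z\al_i$, let $Q_+=\oplus\N\al_i$, and let $W$ be the Weyl group.
Fix a $W$-invariant symmetric form on $P$ with $(\al_i,\al_j)=i\cdot j$. We
write $\la_i=\langle h_i,\la\rangle$, and we call $N(\la)=(\la,\la)/2$ the
\emph{norm} of $\la$. Thus
\begin{equation}\label{norm}
N(\la+k\al_i)=N(\la)+k(\la_i+k)N(\al_i).
\end{equation}

\subsection{Quantum groups and crystals}
We follow the conventions of \cite{K1,K2}. In particular the coproduct of
$U=U_q(\g)$ has $\Delta F_i=F_i\otimes1+t_i\otimes F_i$, where $t_i$ acts on
vectors of weight $\nu$ by $q^{(\al_i,\nu)}$. The global basis $\{G(b)\}$ of
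$Ua_\la$ is indexed by
\[
B(Ua_\la)=B(\infty)\otimes T_\la\otimes B(-\infty).
\]
We have $G(x\otimes t_\la\otimes u_{-\infty})=G(x)a_\la$ and
$G(u_\infty\otimes t_\la\otimes y)=G(y)a_\la$.

The anti-involution $*$ fixes $E_i,F_i$ and sends $a_\la$ to $a_{-\la}$. The
anti-involution $\sharp$ exchanges $E_i$ and $F_i$ and fixes $a_\la$. Both
permute the global basis of $\tU$ (\cite[Theorem 4.3.2]{K1},
\cite[\S2]{BN}). Conjugation by $*$ gives a second crystal structure on
$B(\tU)$, which commutes with the first. The two Weyl group actions are
written $S_w$ and $S_w^*$.

In an integrable module with a global basis one has \cite{K3}
\begin{equation}\label{string}
F_i^{(n)}G(b)\in\genfrac{[}{]}{0pt}{}{\eps_i(b)+n}{n}_iG(\tf_i^nb)
+\sum_{\eps_i(c)>\eps_i(b)+n}\Q(q)\,G(c),
\end{equation}
and likewise for $E_i$, $\te_i$, $\varphi_i$. We write the multiplication of
$U^-$ as
\[
G(x)G(y)=\sum_{z}h_{x,y}^z\,G(z),\qquad x,y,z\in B(\infty).
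\]

\subsection{The $2$-category $\cU$}
Suppose that $\g$ is symmetric, and choose a quiver of type $\g$. Let $\cU$ be
the corresponding idempotent complete graded $2$-category over $\C$ of
Khovanov--Lauda and Rouquier \cite{KL,R1,Br}. Its objects are the weights, and
its $1$-morphisms are generated by $\cE_i\one_\nu$ and $\cF_i\one_\nu$. We
write $\HOM(X,Y)$ for the graded space of $2$-morphisms. The shift is
normalized so that $\dim_q\HOM(X,qY)=q\dim_q\HOM(X,Y)$. We use the following
facts.

\begin{enumerate}
\item[(U1)] The spaces $\HOM(X,Y)$ are bounded below and finite dimensional in
each degree, so the Krull--Schmidt property holds. The split Grothendieck ring
of $\cU$ is the integral form of $\tU$, and divided powers are classes of
$1$-morphisms $\cE_i^{(n)}\one_\nu$, $\cF_i^{(n)}\one_\nu$
(\cite{KL}, \cite[Theorem A]{W}).
\item[(U2)] $\cE_i$ and $\cF_i$ are biadjoint up to shift. The units
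$\one_\nu\to\cF_i\cE_i\one_\nu$ and $\one_\nu\to\cE_i\cF_i\one_\nu$ have
degrees $N(\nu+\al_i)-N(\nu)$ and $N(\nu-\al_i)-N(\nu)$.
\item[(U3)] $\END(\one_\nu)$ is a polynomial ring on generators of positive
degree. The $2$-morphisms between products of $\cF_i$'s with source $\nu$ are
given by the quiver Hecke algebra tensored with $\END(\one_\nu)$. The same
holds for the $\cE_i$'s (\cite{KL}, \cite[Theorem A]{W}).
\item[(U4)] The monoidal category of finitely generated graded projective
modules over the quiver Hecke algebras is equivalent to Lusztig's category of
equivariant semisimple complexes under convolution \cite{VV,R2}.
\end{enumerate}

Let $\cP_x$ be the simple perverse sheaf with class $G(x)$, for
$x\in B(\infty)$. By (U3) and (U4) it defines $1$-morphisms $\cF_x\one_\nu$
with class $G(x)a_\nu$, and
\begin{equation}\label{positive}
\dim_q\HOM(\cF_x\one_\nu,\cF_y\one_\nu)\in\delta_{x,y}+q\N[[q]].
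\end{equation}

\begin{lem}\label{lefschetz}
If $h_{x,y}^z$ is not a constant, then the identity of $\cF_z\one_\nu$ factors
through an endomorphism of $\cF_x\cF_y\one_\nu$ of the form $\cF_xf$, where
$f\in\END(\cF_y\one_\nu)$ has positive degree.
\end{lem}

\begin{proof}
We have $\cP_x*\cP_y=p_*\mathcal K$, where $\mathcal K$ is a simple perverse
sheaf of geometric origin on the variety of representations equipped with a
subrepresentation, and $p$ is the projective map which forgets the
subrepresentation. Write
\begin{equation}\label{decomp}
p_*\mathcal K\cong\bigoplus_{z,k}H_z^k\otimes\cP_z[-k],\qquad
h_{x,y}^z=\sum_k(\dim H_z^k)\,q^k .
\end{equation}
The equivariant first Chern class of the determinant character is an
endomorphism $c$ of $\cP_y$ of degree $2$. On $p_*\mathcal K$, the
endomorphism $1*c$ is the first Chern class of a tautological sub- or quotient
bundle. Up to sign, this is the class of a $p$-ample line bundle. By the
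relative hard Lefschetz theorem \cite[6.2.10]{BBD}, $1*c^k$ induces an
isomorphism $H_z^{-k}\to H_z^k$. Choose $k>0$ for which these spaces are
nonzero, and take $f=c^k$.
\end{proof}

\subsection{Folding}\label{folding}
Let $\g$ be symmetrizable. By \cite[14.1.2]{L} there is a symmetric algebra
$\g'$ with an admissible diagram automorphism whose set of orbits is $I$, such
that $i\cdot j=\sum_{k\in i,\,l\in j}k\cdot l$. By \cite[14.4.9]{L} there is
an injection $x\mapsto x'$ of $B(\infty)$ into the corresponding crystal of
$\g'$. It commutes with $*$ and satisfies
\[
u_\infty'=u_\infty,\qquad
(\tf_ix)'=\Big(\prod_{k\in i}\tf_k\Big)x',\qquad
\eps_k(x')=\eps_i(x)\quad(k\in i).
\]

Say that $f\in\Z[q^{\pm1}]$ is \emph{dominated} by $f'\in\N[q^{\pm1}]$ if each
coefficient of $f$ is a sum of $n$ roots of unity, where $n$ is the
corresponding coefficient of $f'$. In the construction of
\cite[Chapters 12--14]{L}, $G(x)$ is the class of $\cP_{x'}$ equipped with a
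lift of the diagram automorphism. The coefficients of $h_{x,y}^z$ are then
traces of operators of finite order on the spaces $H^k_{z'}$ of
\eqref{decomp}. Hence
\begin{equation}\label{dominated}
h_{x,y}^z\text{ is dominated by }h_{x',y'}^{z'}.
\end{equation}

Given $\la\in P$, choose a weight $\la'$ of $\g'$ with $\la'_k=\la_i$ for
$k\in i$. Define $\nu'$ for $\nu\in\la+Q$ by sending $\al_i$ to
$\sum_{k\in i}\al_k$. Then $N(\la')-N(\nu')=N(\la)-N(\nu)$. Put
$(x\otimes t_\nu\otimes y)'=x'\otimes t_{\nu'}\otimes y'$. By the tensor
product rule, this injection takes $\te_i$, $\tf_i$ and their star versions to
the corresponding products over $k\in i$. It therefore commutes with $S_w$ and
$S_w^*$, where $W$ is embedded in the Weyl group of $\g'$ by
$s_i\mapsto\prod_{k\in i}s_k$.

\section{Extremal weight modules}

\subsection{Extremal vectors}
Let $u$ be a vector of weight $\la$ in an integrable module. It is
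$i$-\emph{extremal} if $\la_i\ge0$ and $E_iu=0$, or $\la_i\le0$ and $F_iu=0$.
We then set $S_iu=F_i^{(\la_i)}u$ or $S_iu=E_i^{(-\la_i)}u$ accordingly. The
vector $u$ is \emph{extremal} if every $S_{i_1}\cdots S_{i_l}u$ is defined.
This vector then depends only on $w=s_{i_1}\cdots s_{i_l}$, and is written
$S_wu$. Extremal elements of a crystal are defined in the same way. The module
$V(\la)$ is the universal integrable module generated by an extremal vector
$u_\la$ of weight $\la$. Put
\[
B(\la)=\{b\in B(Ua_\la)\mid b^*\text{ is extremal}\},\qquad
V_w^\pm=U^\pm S_wu_\la .
\]

\begin{prop}[{\cite[\S8.2]{K1}, \cite[\S3.2]{K2}}]\label{kashiwara}
{\rm(i)} The vectors $G(b)u_\la$, $b\in B(\la)$, form a global basis of
$V(\la)$, and $G(b)u_\la=0$ for all other $b\in B(Ua_\la)$.

{\rm(ii)} For $w\in W$ and $b\in B(Ua_\la)$ we have
$G(S_w^*b)\,S_wu_\la=G(b)u_\la$.

{\rm(iii)} For each $b\in B(\la)$ and each sign, some $V_w^\pm$ contains both
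$u_\la$ and $G(b)u_\la$.
\end{prop}

We usually write $G(b)$ for $G(b)u_\la$. Define injections
$\iota_w^\mp\colon B(\pm\infty)\to B(Ua_\la)$ by
\[
\iota_w^-(x)=S^*_{w^{-1}}(x\otimes t_{w\la}\otimes u_{-\infty}),\qquad
\iota_w^+(y)=S^*_{w^{-1}}(u_\infty\otimes t_{w\la}\otimes y).
\]
By (ii),
\begin{equation}\label{iota}
G(\iota_w^\pm x)\,u_\la=G(x)\,S_wu_\la .
\end{equation}
Applying (iii) to the modules $V(w\la)\cong V(\la)$, we see that the $V_w^-$
form a directed family with union $V(\la)$. Hence every finite subset of
$B(\la)$ lies in the image of a single $\iota_w^-$. The same holds for
$\iota_w^+$.

For $v\in V(\la)$ let $\tau(v)$ be the coefficient of $u_\la$ in the expansion
of $v$ in the global basis. Following \cite{N}, up to normalization, define
\[
\langle xu_\la,yu_\la\rangle=\tau(x^\sharp y\,u_\la),\qquad x,y\in Ua_\la .
\]
The right side is symmetric in $x$ and $y$, because $\sharp$ permutes the
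global basis and fixes $a_\la$. So this is a well defined symmetric form on
$V(\la)$, and $\langle xu,v\rangle=\langle u,x^\sharp v\rangle$. Its values on
global basis elements are bar invariant elements of $\Z[q^{\pm1}]$. We denote
its radical by $R(\la)$, and we put $V^\circ(\la)=V(\la)/R(\la)$.

\begin{lem}\label{formula}
{\rm(i)} For $b\in B(\la)$ we have
$\langle S_wu_\la,G(b)\rangle=\delta_{b,S_wu_\la}$.

{\rm(ii)} Let $c=\iota_v^+(y)$ and $b=\iota_w^-(x)$. Then
$\langle G(c)u_\la,G(b)u_\la\rangle=h^z_{y^\sharp,x}$ if there is a $z$ with
$\iota_w^-(z)=S_vu_\la$, and the pairing is zero otherwise.
\end{lem}

\begin{proof}
Suppose that (i) holds for $w$, and that $n=(w\la)_i\ge0$. Then
$\langle S_{s_iw}u_\la,G(b)\rangle$ is the coefficient of $S_wu_\la$ in
$E_i^{(n)}G(b)$. Since $\varphi_i(S_wu_\la)=n$, \eqref{string} shows that this
is $1$ if $\te_i^nb=S_wu_\la$, and $0$ otherwise. The case $n\le0$ is
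symmetric, so (i) follows by induction. For (ii), the pairing equals
$\langle S_vu_\la,G(y^\sharp)G(x)S_wu_\la\rangle$. Now apply \eqref{iota}
and~(i).
\end{proof}

\subsection{The categories $\cU_\la^\circ$}
In this subsection $\g$ is symmetric. Let $\cU_\la$ be the graded category of
$1$-morphisms with source $\la$. The weight of an object is its target. By an
\emph{ideal} we mean a graded two-sided ideal of morphisms which is stable
under composition with $1$-morphisms on the left.

Let $\cC$ be the quotient of $\cU_\la$ by an ideal. It is a Krull--Schmidt
category on which $\cU$ acts. Its split Grothendieck group over $\Q(q)$,
denoted $K(\cC)$, is a quotient of $Ua_\la$. An object of $\cC$ is determined
up to isomorphism by its class. Define a linear map
$\theta\colon K(\cC)\to\Q((q))$ by $\theta[Y]=\dim_q\HOM_\cC(\one_\la,Y)$.
If $X,Y$ have weight $\nu$ and $[X]=x[\one_\la]$, then
\begin{equation}\label{hom}
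\dim_q\HOM_\cC(X,Y)=q^{N(\la)-N(\nu)}\,\theta(\bar x^\sharp[Y]).
\end{equation}
Indeed, both sides extend to antilinear functions of $x\in a_\nu\tU a_\la$,
and they agree on monomials by (U2).

\begin{lem}\label{reflect}
Suppose that $n=\la_i\ge0$ and that $\cE_i\one_\la=0$ in $\cC$. Then
$\cF_i^{(n+1)}\one_\la=0$ in $\cC$, and the functor
$Z\mapsto Z\cF_i^{(n)}\one_\la$ induces an equivalence from a quotient of
$\cU_{s_i\la}$ to $\cC$. The symmetric statement holds if $\la_i\le0$.
\end{lem}

\begin{proof}
Let $\cA$ be the quotient of $\cU_\la$ by the ideal generated by the identity
of $\cE_i\one_\la$. Define $\cA'$ in the same way from $\cU_{s_i\la}$ and
$\cF_i\one_{s_i\la}$. The identity
\[
F_i^{(n+2)}E_ia_\la=E_iF_i^{(n+2)}a_\la+F_i^{(n+1)}a_\la
\]
shows that $\cF_i^{(n+1)}\one_\la$ is a summand of
$\cF_i^{(n+2)}\cE_i\one_\la$. It therefore vanishes in $\cA$. Also
$\cE_i^{(n)}\cF_i^{(n)}\one_\la\cong\one_\la$ in $\cA$, since the classes
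agree. The symmetric facts hold in $\cA'$. Hence composition on the right with
$\cF_i^{(n)}\one_\la$ and with $\cE_i^{(n)}\one_{s_i\la}$ defines mutually
inverse equivalences between $\cA'$ and $\cA$. They commute with the action of
$\cU$, and $\cC$ is a quotient of $\cA$.
\end{proof}

Call $\cC$ \emph{extremal} if $K(\cC)$ is integrable and $[\one_\la]$ is a
nonzero extremal vector. There is then a surjection
$\pi\colon V(\la)\to K(\cC)$ with $\pi(u_\la)=[\one_\la]$.

\begin{lem}\label{objects}
Let $\cC$ be extremal. For each $b\in B(\la)$ there is an object $X_b$,
possibly zero, with class $\pi(G(b))$. If $X_b$ and $X_c$ are nonzero, then
\[
\dim_q\HOM_\cC(X_b,X_c)\in\delta_{b,c}+q\N[[q]].
\]
\end{lem}

\begin{proof}
Write $b=\iota_w^-(x)$ and $c=\iota_w^-(y)$ with the same $w$. By repeated use
of Lemma~\ref{reflect}, there is an object $X$ with class $\pi(S_wu_\la)$ such
that the functor $\cU_{w\la}\to\cC$, $Z\mapsto ZX$, is full. By \eqref{iota}
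we may take $X_b=\cF_xX$ and $X_c=\cF_yX$. Now use \eqref{positive}.
\end{proof}

An ideal of $\cU_\la$ is proper exactly when it meets the degree zero part
$\C$ of $\END(\one_\la)$ trivially. The sum of all proper ideals is therefore
proper. Let $\cU_\la^\circ$ be the quotient by this maximal ideal.

\begin{lem}\label{simple}
The category $\cU_\la^\circ$ is extremal, and for this category
$\theta\circ\pi=\tau$.
\end{lem}

\begin{proof}
We first show that every nonzero homogeneous morphism $f\colon\one_\la\to Y$
in $\cU^\circ_\la$ has a left inverse. The ideal generated by $f$ contains the
identity of $\one_\la$. So there are a $1$-morphism $Z$ and homogeneous maps
$g\colon\one_\la\to Z\one_\la$ and $h\colon ZY\to\one_\la$ with
$h\circ(Zf)\circ g=1$. By the interchange law, this composite equals
$h\circ(gY)\circ f$.

Suppose that $\la_i\ge0$. The unit $\one_\la\to\cF_i\cE_i\one_\la$ has degree
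$\la_i+1>0$. By adjunction, a left inverse would give a nonzero endomorphism
of $\cE_i\one_\la$ of degree $-2(\la_i+1)$, contrary to (U3). Thus the unit is
zero, and so $\cE_i\one_\la=0$. In the same way $\cF_i\one_\la=0$ if
$\la_i\le0$. By Lemma~\ref{reflect}, $[\one_\la]$ is killed by a power of each
$E_i$ and $F_i$, so $K(\cU_\la^\circ)$ is integrable. The same lemma
identifies $\cU_\la^\circ$ with a quotient of $\cU_{s_i\la}$. This quotient
has no nonzero proper ideal, so it is $\cU^\circ_{s_i\la}$. We may therefore
repeat the argument at $s_i\la$, and by iteration $[\one_\la]$ is extremal.

Let $b\ne u_\la$. By Lemma~\ref{objects}, both $\HOM(\one_\la,X_b)$ and
$\HOM(X_b,\one_\la)$ lie in positive degrees. No element of the first space
has a left inverse, so that space is zero. For the same reason
$\END(\one_\la)=\C$. This proves that $\theta\circ\pi=\tau$.
\end{proof}

\subsection{The modules $V^\circ(\la)$}
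We return to an arbitrary symmetrizable $\g$.

\begin{prop}\label{orthogonal}
There is a subset $B^\circ(\la)$ of $B(\la)$ such that $R(\la)$ is spanned by
the $G(b)$ with $b\notin B^\circ(\la)$. If $b,c\in B^\circ(\la)$ have weight
$\nu$, then
\begin{equation}\label{almost}
q^{N(\la)-N(\nu)}\langle G(b),G(c)\rangle\in\pm\delta_{b,c}+q\Z[q].
\end{equation}
For symmetric $\g$, the left side lies in $\delta_{b,c}+q\N[q]$.
\end{prop}

\begin{proof}
It suffices to find a subset on which \eqref{almost} holds, and outside of
which $G(b)\in R(\la)$. Indeed, \eqref{almost} implies that every finite part
of this subset has an invertible Gram matrix.

Let $\g$ be symmetric. By \eqref{hom} and Lemma~\ref{simple}, in
$\cU_\la^\circ$ we have
\begin{equation}\label{homform}
\dim_q\HOM(X_b,X_c)=q^{N(\la)-N(\nu)}\langle G(b),G(c)\rangle .
\end{equation}
By Lemma~\ref{objects} we may take $B^\circ(\la)=\{b\mid X_b\ne0\}$. In
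particular $K(\cU^\circ_\la)=V^\circ(\la)$.

In general, write $c=\iota_v^+(y)$ and $b=\iota_w^-(x)$. In the notation of
\S\ref{folding} we have $c'=\iota_v^+(y')$ and $b'=\iota_w^-(x')$. Moreover
$S_vu_\la$ is in the image of $\iota_w^-$ if and only if $S_vu_{\la'}$ is. By
Lemma~\ref{formula}(ii) and \eqref{dominated}, $\langle G(c),G(b)\rangle$ is
dominated by $\langle G(c')u_{\la'},G(b')u_{\la'}\rangle$. So we may take
\begin{equation}\label{foldedB}
B^\circ(\la)=\{b\in B(\la)\mid b'\in B^\circ(\la')\}.\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{bound}
The set $B^\circ(\la)$ is a union of connected components of $B(\la)$, and it
contains $B_0(\la)$. Every weight $\nu$ of $V^\circ(\la)$ satisfies
$N(\nu)\le N(\la)$.
\end{cor}

\begin{proof}
The submodule $R(\la)$ is stable under $\te_i$ and $\tf_i$, and it does not
contain $u_\la$. This gives the first assertion. For $b\in B^\circ(\la)$ of
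weight $\nu$, the lowest term of $\langle G(b),G(b)\rangle$ is
$\pm q^{N(\nu)-N(\la)}$. By bar invariance, this exponent is not positive.
\end{proof}

\subsection{The maps $\Phi_\si$}
Put
\[
\Sigma(\la)=\{\si\in B^\circ(\la)\mid N(\wt\si)=N(\la)\}.
\]
By \eqref{almost} and bar invariance,
\begin{equation}\label{top}
\langle G(\si),G(\rho)\rangle=\pm\delta_{\si,\rho}
\qquad\text{for }\si,\rho\in\Sigma(\la),
\end{equation}
and the sign is $+$ if $\g$ is symmetric.

Fix $\si\in\Sigma(\la)$, and let $\mu$ be its weight. By \eqref{norm} and
Corollary~\ref{bound}, $G(\si)$ is an extremal vector of $V^\circ(\la)$. Hence
there is a unique $U$-linear map
\[
\Phi_\si\colon V(\mu)\to V^\circ(\la),\qquad u_\mu\mapsto G(\si).
\]
We have $S_wG(\si)=G(S_w\si)$ in $V^\circ(\la)$. To see this, suppose that
$n=\mu_i\ge0$. No element of $B^\circ(\la)$ has weight $\mu+\al_i$. Thus
$\eps_i(\si)=0$, and no $c\in B^\circ(\la)$ of weight $s_i\mu$ has
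$\eps_i(c)>n$. So $F_i^{(n)}G(\si)=G(S_i\si)$ by \eqref{string}. The case
$\mu_i\le0$ is symmetric.

\begin{prop}\label{constant}
For $b\in B(\mu)$, the coefficients of $\Phi_\si(G(b))$ in the global basis of
$V^\circ(\la)$ lie in $\Z$. They lie in $\N$ if $\g$ is symmetric.
\end{prop}

\begin{proof}
Write $b=\iota_w^-(x)$ in $B(\mu)$, and $S_w\si=\iota_v^-(y)$ in $B(\la)$.
Then
\begin{equation}\label{product}
\Phi_\si(G(b))=G(x)G(y)S_vu_\la=\sum_zh_{x,y}^z\,G(\iota_v^-z),
\end{equation}
where the sum is over those $z$ for which $\iota_v^-z\in B^\circ(\la)$.

Let $\g$ be symmetric, and let $X\in\cU_\la^\circ$ have class $S_vu_\la$. Then
$\cF_yX\cong X_{S_w\si}$, and $S_w\si\in\Sigma(\la)$. By \eqref{homform} and
\eqref{top}, this object has no nonzero endomorphism of positive degree. If
$h_{x,y}^z$ is not constant, Lemma~\ref{lefschetz} now shows that the identity
of $\cF_zX$ is zero. Such a $z$ does not occur in \eqref{product}.

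In general we have $\si'\in\Sigma(\la')$. By \eqref{dominated} and
\eqref{foldedB}, each coefficient in \eqref{product} is dominated by a
coefficient of $\Phi_{\si'}(G(b')u_{\mu'})$. It is therefore constant.
\end{proof}

\begin{prop}\label{descends}
The map $\Phi_\si$ vanishes on $R(\mu)$.
\end{prop}

\begin{proof}
By \eqref{foldedB} and the domination just used, we may assume that $\g$ is
symmetric. Let $\cC$ be the quotient of $\cU_\mu$ by the kernel of the functor
\[
\cU_\mu\to\cU_\la^\circ,\qquad Z\mapsto ZX_\si .
\]
The nonzero objects of $\cC$ have weights of norm at most $N(\mu)$. Hence
$\cC$ is extremal, by \eqref{norm}. Let $Y_b$, $b\in B(\mu)$, be the objects
of $\cC$ given by Lemma~\ref{objects}. The class of $Y_bX_\si$ is
$\Phi_\si(G(b))$.

Let $b$ have weight $\mu$. Then $\HOM_\cC(\one_\mu,Y_b)$ embeds in
$\HOM(X_\si,Y_bX_\si)$. The latter space has graded dimension
$\langle G(\si),\Phi_\si(G(b))\rangle$, which is constant by
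Proposition~\ref{constant} and \eqref{top}. So $\HOM_\cC(\one_\mu,Y_b)$ is
concentrated in degree zero. By Lemma~\ref{objects} its dimension is
$\delta_{b,u_\mu}$. Thus $\theta\circ\pi=\tau$ for $\cC$ as well. If now
$G(b)\in R(\mu)$, then \eqref{hom} gives $\END_\cC(Y_b)=0$. Hence $Y_b=0$, and
$\Phi_\si(G(b))=0$.
\end{proof}

From now on we regard $\Phi_\si$ as a map $V^\circ(\mu)\to V^\circ(\la)$.

\begin{prop}\label{component}
There is a unique map $b\mapsto b\cdot\si$ from $B_0(\mu)$ to $B(\la)$ which
sends $u_\mu$ to $\si$ and commutes with all $\te_i$ and $\tf_i$. Its image is
the connected component of $\si$, its fibers are finite, and
\[
\Phi_\si(G(b))=G(b\cdot\si)\qquad\text{for }b\in B_0(\mu).
\]
\end{prop}

\begin{proof}
By Proposition~\ref{constant}, $\Phi_\si$ preserves crystal lattices, and the
induced map $\Phi_{\si|q=0}$ has the same matrix as $\Phi_\si$. Since
$\Phi_\si$ is $U$-linear, it commutes with the crystal operators. Hence
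$\Phi_{\si|q=0}(Mu_\mu)=M\si$ for every monomial $M$ in the $\te_i$ and
$\tf_i$. So $M\si$ depends only on $Mu_\mu$, and it vanishes if $Mu_\mu$ does.
If $b=Mu_\mu\ne0$, the inverse monomial takes $M\si$ to
$\Phi_{\si|q=0}(u_\mu)=\si$, so $M\si\ne0$. Setting $b\cdot\si=M\si$ proves
everything except the finiteness of the fibers.

For this we may assume that $\g$ is symmetric, since
$(b\cdot\si)'=b'\cdot\si'$. By \eqref{top}, $u_\la$ occurs with coefficient
$1$ in $\Phi_\si(G(\si^\sharp)u_\mu)$. Hence $\si^\sharp\in\Sigma(\mu)$, by
Proposition~\ref{descends}. In the same way $u_\mu$ occurs with coefficient
$1$ in $\Phi_{\si^\sharp}(G(\si))$. Therefore
$\Phi_{\si^\sharp}\Phi_\si=1+\sum_\rho n_\rho\Phi_\rho$, with
$\rho\in\Sigma(\mu)$ and $n_\rho\in\N$. It follows that $G(b)$ is one of the
finitely many basis elements occurring in $\Phi_{\si^\sharp}(G(b\cdot\si))$.
\end{proof}

A homomorphism $V^\circ(\mu)\to V^\circ(\la)$ is determined by the image of
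$u_\mu$. Collecting the results of this section, we obtain:

\begin{thm}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $\la\in P$.

{\rm(i)} The module $V^\circ(\la)$ has a global basis indexed by a union
$B^\circ(\la)$ of connected components of $B(\la)$. This basis satisfies
\eqref{almost}, and its weights have norm at most $N(\la)$.

{\rm(ii)} If $N(\mu)=N(\la)$, the maps $\Phi_\si$ with $\si\in\Sigma(\la)$ and
$\wt\si=\mu$ form a basis of $\Hom_U(V^\circ(\mu),V^\circ(\la))$. Their
matrices in the global bases have entries in $\Z$, and in $\N$ if $\g$ is
symmetric.

{\rm(iii)} Let $B^\Sigma(\la)$ be the union of the connected components of
$B(\la)$ which meet $\Sigma(\la)$. Then, in $V^\circ(\la)$,
\[
\{G(c)\mid c\in B^\Sigma(\la)\}
=\{\Phi_\si(G(b))\mid\si\in\Sigma(\la),\ b\in B_0(\wt\si)\}.
\]
The resulting map from $B_0(\wt\si)$ onto the component of $\si$ commutes with
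the crystal operators and has finite fibers.
\end{thm}

\begin{rem}
Let $\g$ be affine and let $\la$ have level zero. The global basis of $V(\la)$
is almost orthonormal \cite{N,BN}, so $R(\la)=0$. By \cite[Theorem 5.1]{K2},
each component contains an element with weight in $W\la+\Q\delta$, so
$B^\Sigma(\la)=B(\la)$. For $G(\si)=S^-_{\mathbf c_0}u_\la$ as in \cite{B},
the map $\Phi_\si$ is multiplication by $s_{\mathbf c_0}(z^{-1})$, up to a
shift of weights by a multiple of $\delta$. Part (iii) is then \eqref{affine},
and the integers in part (ii) include the Littlewood--Richardson coefficients.
\end{rem}

\section{Indefinite type}

\subsection{The map $\Psi_m$}
The vector $u_\la^{\otimes m}$ is extremal, and
$S_w(u_\la^{\otimes m})=(S_wu_\la)^{\otimes m}$. It defines a map
\[
\Psi_m\colon V(m\la)\to V(\la)^{\otimes m}.
\]
When $\g$ is affine and $\la$ is a level zero fundamental weight, this is the
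embedding $\Phi_{m\la}$ of \cite{K2,B}.

\begin{thm}\label{lattice}
Let $\g$ be indecomposable of indefinite type, and suppose that $W\la$
contains no dominant and no antidominant weight. Then for every $m\ge2$ we
have $R(m\la)\ne0$, and $\Psi_m$ does not map the crystal lattice $L(m\la)$
into $L(\la)^{\otimes m}$.
\end{thm}

\begin{proof}
Put $r=|I|+2$ and $T=1-r^{-1}\sum_i(1-s_i)$. This is a convex combination of
elements of $W$. On the span of the simple roots, $T$ has matrix $1-A/r$,
where $A$ is the Cartan matrix. This matrix is nonnegative and primitive. Its
Perron--Frobenius vector $\xi$ is a positive eigenvector of $A$. As $\g$ is
indefinite, $(\xi,\al_j)<0$ for all $j$ \cite[Corollary 4.3]{Kac}. The
direction of $T^k\al_i$ tends to that of $\xi$. So we may fix $k$ and
$\epsilon>0$ such that $(T^k\al_i,\al_j)\le-\epsilon$ for all $i,j$.

For any $i$ and $v$, the space $\sum_nU^-E_i^nS_vu_\la$ contains $V_v^-$ and
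is stable under $E_i$ and $F_i$. It is a finitely generated $U^-$-module, so
it lies in some $V^-_{v_1}$. By iteration, there is a $v\in W$ such that
\begin{equation}\label{contain}
S_wu\in V_v^-\quad\text{for all extremal $u\in U^-u_\la$ and all $w$ with
$\ell(w)\le k$.}
\end{equation}
Since $W\la$ has no dominant element, we can raise $v\la$ by simple
reflections as often as we like, and this only enlarges $V_v^-$. So we may
assume that $v\la=\la+\beta'$, with $\beta'\in Q_+$ of arbitrarily large
height. Similarly, by lowering $u_\la$ we find in $U^-u_\la$ a Weyl group
translate $u$ of $u_\la$ of weight $\la-\beta$, with $\beta\in Q_+$ of
arbitrarily large height. There is a constant $C$, independent of $\beta$ and
$\beta'$, such that
\[
(T^k(\la-\beta),\la+\beta')\ge
\epsilon\,\hgt\beta\,\hgt\beta'-C(1+\hgt\beta+\hgt\beta').
\]
We can make the right side larger than $(\la,\la)$. By convexity,
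$(w(\la-\beta),v\la)>(\la,\la)$ for some $w$ with $\ell(w)\le k$.

Put $\kappa=v\la$. By \eqref{contain}, $S_wu=G(x)S_vu_\la$ for some
$x\in B(\infty)$. Let $-\gamma$ be the weight of $x$. We have shown that
$(\kappa,\gamma)<0$. The component of $\Psi_m(G(x)S_vu_{m\la})$ whose first
$m-1$ factors have weight $\kappa$ is
\[
q^{(m-1)(\kappa,\gamma)}\,(S_vu_\la)^{\otimes(m-1)}\otimes S_wu .
\]
So $G(x)S_vu_{m\la}$ is a nonzero global basis element whose image is not in
$L(\la)^{\otimes m}$. Finally, $N(\kappa-\gamma)=N(\kappa)$ gives
\[
N(m\kappa-\gamma)-N(m\kappa)=-(m-1)(\kappa,\gamma)>0 .
\]
By Corollary~\ref{bound}, this basis element lies in $R(m\la)$.
\end{proof}

Combining this with the preceding remark, we see that for indecomposable $\g$
and $m\ge2$, the radical $R(m\la)$ vanishes if and only if $\g$ is affine or
one of $\pm\la$ is conjugate to a dominant weight.

\subsection{Rank two}
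Let $I=\{i,j\}$, with Cartan integers $a_{ij}=a_{ji}=-3$. Call a pair $(x,y)$
of positive integers \emph{balanced} if $x^2-3xy+y^2<0$. To a weight $\kappa$
attach the pair $p(\kappa)=(\kappa_i,(s_i\kappa)_j)$.

The map $(x,y)\mapsto(y,3y-x)$ and its inverse preserve balanced pairs. Hence,
if $p(\kappa)$ is balanced, the two coordinates of each $w\kappa$ are nonzero
and of opposite signs, and these signs depend only on $w$.

\begin{lem}\label{ranktwo}
Suppose that $(x,y)$ and $p(\kappa)-(x,y)$ are balanced. Then
$F_j^{(y)}F_i^{(x)}u_\kappa\ne0$. Equivalently, the element
$\tf_i^x\tf_j^yu_\infty\otimes t_\eta\otimes u_{-\infty}$ of weight $-\kappa$
is extremal.
\end{lem}

\begin{proof}
Write $\kappa=\kappa^1+\kappa^2$ with $p(\kappa^1)=(x,y)$. For every $w$, the
weights $w\kappa^1$ and $w\kappa^2$ have the same signs. Hence
$u_{\kappa^1}\otimes u_{\kappa^2}$ is extremal. Its image under
$F_j^{(y)}F_i^{(x)}$ has the nonzero component
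$S_jS_iu_{\kappa^1}\otimes u_{\kappa^2}$. This proves the first assertion. The
second follows from Proposition~\ref{kashiwara}(i), since
$(F_j^{(y)}F_i^{(x)})^*=G(\tf_i^x\tf_j^yu_\infty)$.
\end{proof}

\begin{exa}
The map $\Psi_m$ need not be injective. Let $\la=\Lambda_i-\Lambda_j$. Since
$p(3\la)=(2,5)+(1,1)$, the vector $F_j^{(5)}F_i^{(2)}u_{3\la}$ is nonzero. It
is killed by $\Psi_3$, because $F_i^2u_\la=F_ju_\la=F_j^3F_iu_\la=0$.
\end{exa}

\begin{exa}
Let $\la=2\Lambda_i-3\Lambda_j$ and $G(\si)=F_jF_iu_\la$. Then
$\wt\si=3\Lambda_i-2\Lambda_j$ has the same norm as $\la$, but is not
conjugate to $\la$. We claim that $\si\in\Sigma(\la)$.

For a suitable orientation, $F_j^{(3)}F_i^{(2)}$ corresponds to the constant
sheaf on the space of triples of linear maps $\C^2\to\C^3$. The monomial
$F_j^{(2)}F_iF_jF_i$ is a direct image from the variety of triples equipped
with a line in $\C^2$ and a plane containing its three images. This variety
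maps onto the space of triples, because a binary cubic always has a zero.
Hence $S_jS_iu_\la=F_j^{(3)}F_i^{(2)}u_\la$ occurs in $F_j^{(2)}F_iG(\si)$,
and the claim follows from Lemma~\ref{formula}(i).

On the other hand $p(\la)=(1,2)+(1,1)$, so $F_jG(\si)\ne0$ in $V(\la)$. Thus
$G(\si)$ is not extremal in $V(\la)$, and $\Phi_\si$ exists only after passing
to the quotient.
\end{exa}

\subsection{Rank three}
Let $I=\{1,2,3\}$, with $a_{ij}=-3$ for all $i\ne j$. We write a weight $\nu$
as $(\nu_1,\nu_2,\nu_3)$. For $b=b_1\otimes t_\eta\otimes b_2$ of weight
$\nu$, the tensor product rule gives
\begin{equation}\label{rule}
\eps_i(b)=\max(\eps_i(b_1),\varphi_i(b_2)-\nu_i),\qquad
\varphi_i(b)=\max(\eps_i(b_1)+\nu_i,\varphi_i(b_2)).
\end{equation}
The operator $\tf_i$ acts on $b_1$ if $\eps_i(b_1)+\nu_i>\varphi_i(b_2)$, and
on $b_2$ otherwise.

Put $[x,y,z]=\tf_1^x\tf_2^y\tf_3^zu_\infty$, and consider the three numbers
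\[
x,\qquad y-3x,\qquad z-3x-3y .
\]
By Kashiwara's embedding
$B(\infty)\to B(\infty)\otimes B_1\otimes B_2\otimes B_3$, the value
$\eps_i[x,y,z]$ is the positive part of the $i$-th number. If that number is
nonnegative, $\tf_i$ adds $1$ to the $i$-th entry of $[x,y,z]$. We write
$(x,y,z;d)$ for $[x,y,z]\otimes t_\eta\otimes\te_1^du_{-\infty}$, where $\eta$
is fixed by the choice of weight below.

\begin{lem}\label{extremal}
The element $b=(0,27,81;2)$ of weight $\nu=(5,-38,3)$ is extremal.
\end{lem}

\begin{proof}
Let $J\subset I$ have two elements. Over the subalgebra $\g_J$, the crystals
$B(\pm\infty)$ are disjoint unions of weight translates of the corresponding
crystals of $\g_J$. So extremality for $\g_J$, which we call $J$-extremality,
can be tested in the modified algebra of $\g_J$.

An element $c$ of weight $\kappa$ with $\eps_j(c)=0$ for all $j\in J$ is
$J$-extremal. Indeed, by \eqref{rule} it has the form
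$u_\infty\otimes t\otimes c_2$ over $\g_J$, with $\varphi_j(c_2)\le\kappa_j$.
These inequalities say that $G(c_2^*)$ does not kill the lowest weight vector
of the $\g_J$-module $V(-\kappa)$. The same conclusion holds if
$\varphi_j(c)=0$ for all $j\in J$.

Join $w$ to $s_iw$ for all $w$ and $i$. This makes $W$ a trivalent tree. A
\emph{line} is a coset $W_Jw$ with $|J|=2$. Let $\Gamma$ be a finite subtree.
Call a line $W_Jw$ \emph{good} for $\Gamma$ if $S_wb$ is $J$-extremal and if,
at each vertex $v\notin\Gamma$ of the line, the two $J$-coordinates of $v\nu$
are nonzero and of opposite signs. A line is good if it has a vertex
$v\in\Gamma$ at which $S_vb$ is $J$-highest or $J$-lowest, with nonzero
$J$-coordinates.

Suppose that all lines meeting $\Gamma$ are good. Let $w\notin\Gamma$ with
$s_iw\in\Gamma$, and write $I=\{i,j,k\}$. The $\{i,j\}$-line and the
$\{i,k\}$-line through $w$ both meet $\Gamma$. So $S_wb$ is $j$-extremal and
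$k$-extremal, and $(w\nu)_j$ and $(w\nu)_k$ are nonzero and of the same sign.
Thus $S_wb$ is highest or lowest for $\{j,k\}$. It follows that all lines
meeting $\Gamma\cup\{w\}$ are good for that subtree. By induction, it suffices
to find one nonempty $\Gamma$ such that all lines meeting it are good.

Take $\Gamma=\{1,s_1,s_3\}$, which meets five lines. From \eqref{rule} we find
\[
\begin{array}{lll}
\text{element}&\text{weight}&\\ \hline
b=(0,27,81;2)&(5,-38,3)&\{1,3\}\text{-highest}\\
S_1b=(3,27,81;0)&(-5,-23,18)&\{1,2\}\text{-lowest}\\
S_3b=(0,27,84;2)&(14,-29,-3)&\{2,3\}\text{-lowest}\\
S_1S_3b=(12,27,84;0)&(-14,13,39).&
\end{array}
\]
The first three rows show that the three lines through $1$ are good. The other
two are the $\{2,3\}$-line through $s_1$ and the $\{1,2\}$-line through $s_3$
and $s_1s_3$. We have
\[
[3,27,81]=\tf_2^{18}\tf_3^{45}[3,9,36],\qquad
[12,27,84]=\tf_1^{12}\tf_2^{27}[0,0,84].
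\]
Here $[3,9,36]$ is $\{2,3\}$-highest and $[0,0,84]$ is $\{1,2\}$-highest.
Apply Lemma~\ref{ranktwo} to $S_1b$ with $(i,j)=(2,3)$, and to $S_1S_3b$ with
$(i,j)=(1,2)$. The pairs $p(\kappa)$ are
\[
(23,51)=(18,45)+(5,6),\qquad(14,29)=(12,27)+(2,2).
\]
All six pairs are balanced, so these two lines are good as well.
\end{proof}

\begin{thm}\label{three}
For this $\g$, there is a weight $\la$ such that $B(\la)$ contains an extremal
vector $b$ whose connected component has an element of norm greater than
$N(\wt b)$. This component is not the image of any weight preserving map from
$B_0(\wt b)$.
\end{thm}

\begin{proof}
Start from the element $b$ of Lemma~\ref{extremal}, and apply $\tf_3^2$,
$\tf_1^{11}$, $\tf_2$, $\tf_1$ in turn. By \eqref{rule} and \eqref{norm} we
obtain
\[
\begin{array}{llr}
\text{element}&\text{weight}&\text{norm}-N(\nu)\\ \hline
(0,27,83;2)&(11,-32,-1)&-2\\
(9,27,83;0)&(-11,1,32)&-2\\
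(9,28,83;0)&(-8,-1,35)&-2\\
(10,28,83;0)&(-10,2,38)&7
\end{array}
\]
By Corollary~\ref{bound}, the last weight does not occur in $B_0(\nu)$.
Finally, the component of $b^*$ contains an extremal vector
\cite[\S9.3]{K1}. So the star crystal operators identify the component of $b$
with a component of some $B(\la)$.
\end{proof}

\begin{rem}
The Peter--Weyl decomposition of \cite[\S13]{K2} and \cite{BN} is an
isomorphism of bicrystals
$\big(\bigsqcup_\la B(\la)\times B_0(-\la)\big)/W\to B(\tU)$ which sends
$(c,u_{-\la})$ to $c$. Taking $c=b^*$ in Theorem~\ref{three}, we see that no
such map exists for this $\g$.

Theorem~\ref{main} leaves some questions open in indefinite type. We have no
explicit parametrization of $\Sigma(\la)$, and no description of the
components outside $B^\Sigma(\la)$. We also do not know whether the maps
$b\mapsto b\cdot\si$ are always injective, or whether the sign in
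\eqref{almost} is always $+$ for non-symmetric $\g$.
\end{rem}

\end{document}
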